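\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\on}{\operatorname}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\IC}{\on{IC}}
\newcommand{\Four}{\on{Four}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\SO}{\on{SO}}
\newcommand{\SL}{\on{SL}}
\newcommand{\GL}{\on{GL}}
\newcommand{\Tr}{\on{Tr}}
\newcommand{\rk}{\on{rk}}
\newcommand{\pr}{\on{pr}}
\newcommand{\ev}{\on{ev}}
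\newcommand{\dimrel}{\on{dim.rel}}
\renewcommand{\H}{{\on{H}}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\head}[1]{\bigskip\bigskip\centerline{\scshape #1}\nopagebreak\bigskip}
\newcommand{\para}[1]{\medskip\noindent #1\ }
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step #1}.}

\newtheorem{Lm}{Lemma}
\newtheorem{Th}{Theorem}
\newtheorem{Pp}{Proposition}
\newtheorem{Cor}{Corollary}

\begin{document}
\title{A short construction of the minimal sheaf\\ for even orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider a smooth projective curve in odd characteristic, and let $n\ge 4$. V.~Lafforgue and S.~Lysenko attached to the minimal representation of $\SO_{2n}$ a perverse sheaf $\cK_H$ on $\Bun_{\SO_{2n}}$. Their main theorem says that its Fourier transform along the Siegel parabolic is the intersection complex of the cone of 2-forms of rank at most two. We give a short proof of this theorem. The sheaf is obtained as the weight zero part of an explicit exponential sum, and its Fourier transform is computed by Poisson summation and a dimension count. We also show that the theorem characterizes $\cK_H$.
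\end{abstract}

\head{1. Introduction}

\noindent 1.1 The Fourier coefficients of a minimal automorphic representation are supported on the closure of the smallest nonzero nilpotent orbit (cf.\ \cite{GRS}). For $H=\SO_{2n}$, Lafforgue and Lysenko \cite{LL} turned this property into a geometric statement. Let $P\subset H$ be the Siegel parabolic. They define a perverse sheaf $K_{P,\psi}$ on an open part of $\Bun_P$ as the Fourier transform of an intersection complex, and prove that it descends to a perverse sheaf $\cK_H$ on $\Bun_H$.

Their proof starts from the theta-sheaf of \cite{Ly}. The constant sheaf on a large open part of $\Bun_{\SL_2}$ is theta-lifted to $\Bun_H$. On the component of $\Bun_P$ of degree $d$, the sheaf $K_{P,\psi}$ occurs in the pull-back of some irreducible constituent of the lift. Most of the work goes into two further claims: this constituent depends only on the parity of $d$, and its pull-back contains nothing else. These require a second model and its comparison with the first, an argument with pointwise Euler characteristics, a study of almost constant local systems, and Zastava spaces (\cite{LL}, Sections~5 and 7, Appendices~A and B).

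\para{1.2} We obtain both claims at once by lifting from a small open set. Let $g$ be the genus and $\Omega$ the canonical bundle. Let $\cB$ be the stack of rank two bundles $M$ of determinant $\Omega$ with no line subsheaf of degree $>(g-1)/2$. The Fourier transform of the lift from $\cB$ is the direct image of the constant sheaf under
$$
(U,\ M\in\cB,\ \sigma:U\to M)\;\longmapsto\;(U,\ \wedge^2\sigma).
$$
The condition $M\in\cB$ makes this map satisfy the smallness inequality even over the zero section. As a result, $K_{P,\psi}$ is exactly the top weight part of the pull-back of the lift. (In genus one the inequality is not strict, and a constant sheaf must be removed.) The top weight part can be taken on $\Bun_H$, before any $d$ is chosen, and this gives $\cK_H$.

The argument takes place in a Grothendieck group, so identities of trace functions suffice. In particular, the theta-sheaf can be replaced by an explicit exponential sum. A connectedness property of the fibres of $\Bun_P\to\Bun_H$ then shows that the class we obtain is that of a perverse sheaf. No result of \cite{LL} is used in the proof.

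\para{1.3} The idea of lifting from a truncation of $\Bun_{\SL_2}$, the map displayed above, and the dimension count where $\wedge^2\sigma\ne 0$ all come from \cite{LL}. What we add is the choice of $\cB$, the count over the zero section, and the selection of $\cK_H$ by its weight.

The other tools have a history. Our Poisson formula is a case of Weil's invariance of the theta functional \cite{W}. Meinhardt and Reineke \cite{MR} combine a smallness estimate with weights to identify an intersection complex in a Grothendieck group, and Katz (\cite{K}, Chapter~1) isolates top weight parts by means of trace functions. Irreducibility of spaces of parabolic reductions of very negative degree goes back to Harder \cite{Ha}, and stronger statements than the one we need are in \cite{Hol} and, over the complex numbers, in \cite{CCH}. We include a direct proof by the geometric circle method of \cite{BV, BS, HL}.

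\head{2. Main results}

\noindent 2.1 {\scshape Notation.} The ground field $k$ is algebraically closed of characteristic $p>2$, and $X$ is a connected smooth projective curve of genus $g$ over $k$. Its canonical bundle is $\Omega$, and $\gamma=g-1$. We abbreviate $\H^i(X,\cdot)$ to $\H^i(\cdot)$ and omit $\otimes$ between line bundles.

Sheaves have coefficients in $\Qlb$, $\ell\ne p$. We choose a square root of $p$ in $\Qlb$ and put $F\{i\}=F[i](\frac i2)$. The complex $\IC(Z)$ of an irreducible stack $Z$ is normalized to be generically $\Qlb\{\dim Z\}$. Let $\psi$ be a nontrivial character of $\Fp$ and $\cL_\psi$ the associated sheaf on $\A^1$. The Fourier transform $\Four_\psi$ along a vector bundle of rank $\rho$ is normalized by $\{\rho\}$. It is an equivalence, exact for the perverse t-structures.

The stack $\Bun_n^d$ of vector bundles of rank $n$ and degree $d$ is smooth and irreducible of dimension $n^2\gamma$. We write $\Bun_G$ for the stack of rank two bundles $M$ with an isomorphism $\det M\cong\Omega$. It is smooth and irreducible of dimension $3\gamma$.

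\para{2.2} {\scshape The $P$-model.} Let $n\ge4$ and $H=\SO_{2n}$. A point of $\Bun_H$ is a vector bundle $V$ of rank $2n$ with a nondegenerate quadratic form $Q$ and a compatible trivialization of $\det V$. This stack has dimension $(2n^2-n)\gamma$ and two connected components $\Bun_H^\theta$, $\theta\in\ZZ/2\ZZ$.

Let $P\subset H$ be the stabilizer of a lagrangian subspace. A $P$-structure on $V$ is a lagrangian subbundle $U\subset V$ belonging to one specified family out of the two. Equivalently, a point of $\Bun_P$ is a rank $n$ bundle $U$ with an extension of $\cO_X$ by $\wedge^2U$, whose class we denote by $\eta\in\H^1(\wedge^2U)$. Let $\cY_P$ be the stack of pairs $(U,\ v:\wedge^2U\to\Omega)$. Let $\cZ_P\subset\cY_P$ be the closed cone where the generic rank of $v$ is at most two. A superscript $d$ fixes $\deg U=d$. The natural map $\nu_P$ sends $\Bun_P^d$ to $\Bun_H^{d\bmod 2}$.

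As in \cite{LL}, a left superscript $e$ imposes the open conditions
$$
\H^0(\wedge^2U)=\H^0(\Omega\otimes\wedge^2U)=0.
$$
Then ${}^e\Bun_P^d$ and ${}^e\cY_P^d$ are dual vector bundles over ${}^e\Bun_n^d$, and $\nu_P:{}^e\Bun_P^d\to\Bun_H$ is smooth, representable and of finite type. The rank and the relative dimension are
\begin{equation}\label{rho}
\rho=(1-n)d+\tbinom n2\gamma,\qquad \dimrel(\nu_P)=\rho-n(n-1)\gamma .
\end{equation}
We write $\nu_P^\dagger F=\nu_P^*F\{\dimrel(\nu_P)\}$.

Let $Z(e,P)$ be the set of $d$ such that ${}^e\cZ_P^d$ has a point with $v\neq0$. We check in Section~4 that this set contains all sufficiently negative integers, and that $\cZ_P^d$ is irreducible for $d\in Z(e,P)$. For such $d$ we get an irreducible perverse sheaf on ${}^e\Bun_P^d$,
$$
K^d_{P,\psi}=\Four_\psi\IC({}^e\cZ_P^d).
$$
Since $\cZ_P$ is a cone, this sheaf is unchanged if the pairing $\<\eta,v\>$ is rescaled.

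\begin{Th}\label{Th1}
There is a perverse sheaf $\cK_H$ on $\Bun_H$, irreducible on each connected component, such that for every $d\in Z(e,P)$ one has
$$
\nu_P^\dagger\cK_H\;\cong\;K^d_{P,\psi}\qquad\mbox{over } {}^e\Bun_P^d .
$$
\end{Th}

\begin{Th}\label{Th2}
Let $d$ be sufficiently negative, and let $F$ be an irreducible perverse sheaf on $\Bun_H^{d\bmod2}$. If $K^d_{P,\psi}$ is a subquotient of $\nu_P^\dagger F$, then $F$ is isomorphic to the restriction of $\cK_H$ to this component.
\end{Th}

The sheaf of \cite{LL} is constructed as the irreducible subquotient of a theta-lift that has the property in Theorem~\ref{Th2}. So it coincides with ours, and Theorem~\ref{Th1} is (\cite{LL}, Theorem~1). Theorem~\ref{Th2} also shows that the isomorphisms of Theorem~\ref{Th1} determine $\cK_H$, which was left open in (\cite{LL}, Section~2.3.4). Fixing one of them for each parity makes $\cK_H$ unique up to a unique isomorphism. We do not discuss the Hecke property of $\cK_H$ or the variant for $\cal D$-modules.

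\para{2.3} {\scshape Construction of $\cK_H$.} Fix a line bundle $\Lambda$ of degree $l\ge3g$. Then $\H^0(\Omega\Lambda^{-2})=0$, and the space
$$
E=\H^1(\Omega\Lambda^{-2})=\H^0(\Lambda^2)^*
$$
has dimension $2l-\gamma$. Each $\xi\in E$ defines an extension
$$
0\to\Omega\Lambda^{-1}\to M_\xi\to\Lambda\to0,\qquad M_\xi\in\Bun_G .
$$
Let $\cB\subset\Bun_G$ be the open substack of those $M$ whose line subsheaves all have degree $\le\gamma/2$. Let $B\subset E$ be its preimage.

Let $\cV$ be the stack of triples $(V,\xi,s)$ with $V\in\Bun_H$, $\xi\in B$ and $s\in\H^0(\Lambda\otimes V)$. It has a projection $\pr$ to $\Bun_H$ and a function $\ev=\<\xi,Q(s)\>$. Put
\begin{equation}\label{defA}
A=\pr_!\ev^*\cL_\psi\{c\},\qquad c=\dim\Bun_H+(2n+4)l-(2n+5)\gamma .
\end{equation}
Suppose first that $X$ and $\Lambda$ are defined over a finite field. Then $A$ is a mixed complex, and its class $[A]$ in the Grothendieck group has a weight zero part $[A]_0$ (cf.\ Appendix~A). Set
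\begin{equation}\label{defkappa}
\kappa=\begin{cases}[A]_0&\mbox{if } g\ne1,\\ [A]_0-[\IC(\Bun_H)]&\mbox{if } g=1.\end{cases}
\end{equation}
We will show that $\kappa$ is the class of the desired perverse sheaf $\cK_H$. For general $k$ the same formulas are applied after spreading out (cf.\ Section~5.1).

\head{3. Rank two bundles and Poisson summation}

\noindent 3.1 Let $E_m\subset E$ be the set of $\xi$ such that $M_\xi$ has a line subsheaf of degree $m$. These sets decrease as $m$ grows, and $E_l=\{0\}$.

\begin{Lm}\label{Lm_secant}
If $2\gamma-l<m\le l$, then $E_m$ is closed of dimension at most $2(l-m)$.
\end{Lm}
\begin{proof}
A line subsheaf of degree $m$ cannot lie in $\Omega\Lambda^{-1}$. So it is a lifting of $\Lambda(-D)\subset\Lambda$ for an effective divisor $D$ of degree $l-m$. Such a lifting exists if and only if $\xi$ is in the kernel of $E\to\H^1(\Omega\Lambda^{-2}(D))$. This is a closed condition on $(D,\xi)$. The kernel has dimension at most $l-m$, and $D$ varies in a projective variety of dimension $l-m$.
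\end{proof}

\begin{Lm}\label{Lm_B}
The set $B$ is nonempty. The map $B\to\cB$ is smooth and surjective, with irreducible fibres of dimension $r=2l-4\gamma$.
\end{Lm}
\begin{proof}
The complement of $B$ is $E_{\lceil g/2\rceil}$, whose dimension is at most $2l-g<\dim E$. The fibre over $M\in\cB$ is the set of nowhere vanishing sections of $\Omega^{-1}\Lambda\otimes M$. For $x\in X$, Serre duality and $M^*\otimes\Omega\cong M$ give
$$
\H^1(\Omega^{-1}\Lambda(-x)\otimes M)^*=\Hom(\Omega^{-1}\Lambda(-x),M).
$$
This vanishes because $l-2\gamma-1>\gamma/2$. Hence the rank two bundle $\Omega^{-1}\Lambda\otimes M$ is globally generated and has no $\H^1$. So $B$ is open in a vector bundle of rank $\chi(\Omega^{-1}\Lambda\otimes M)=r$ over $\cB$, and it meets every fibre.
\end{proof}

\para{3.2} In this paragraph $X$ and $\Lambda$ are defined over $\Fq$, and $\psi$ is extended to $\Fq$ by the trace.

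\begin{Pp}\label{Pp_Poisson}
Let $V$ be the orthogonal bundle attached to a point $(U,\eta)$ of $\Bun_P(\Fq)$. For every $\xi\in E(\Fq)$,
$$
\sum_{s\in\H^0(\Lambda\otimes V)}\psi\<\xi,Q(s)\>\;=\;q^{\chi(\Lambda\otimes U)}\sum_{\sigma:\,U\to M_\xi}\psi\<\eta,\wedge^2\sigma\> .
$$
\end{Pp}
\begin{proof}
Cover $X$ by two affine open sets $X_1,X_2$, and represent $\xi$ and $\eta$ by sections over $X_1\cap X_2$. View $\eta$ as an alternating map $U^*\to U$. The map $\Tr:\Omega(X_1\cap X_2)\to\H^1(\Omega)=\Fq$ kills the forms that extend to $X_1$ or to $X_2$.

A section $s$ is a triple $(t,u_1,u_2)$, and a map $\sigma$ is a triple $(t,y_1,y_2)$, where $t\in\H^0(\Lambda\otimes U^*)$ and
\begin{align*}
u_i&\in(\Lambda\otimes U)(X_i),& u_1-u_2&=\eta(t),\\
y_i&\in(\Omega\Lambda^{-1}\otimes U^*)(X_i),& y_1-y_2&=\xi t .
\end{align*}
On $X_i$ we have $Q(s)=\<t,u_i\>$ and $\wedge^2\sigma=t\wedge y_i$. The two phases are therefore
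$$
\Tr\<\xi t,u_1\>\qquad\mbox{and}\qquad\Tr\<t,\eta(y_2)\>=-\Tr\<y_2,\eta(t)\> .
$$

Fix $t$, and consider the classes of $\eta(t)$ in $\H^1(\Lambda\otimes U)$ and of $\xi t$ in $\H^1(\Omega\Lambda^{-1}\otimes U^*)$. The pairs $(u_1,u_2)$ exist only if the first class vanishes. They then form a torsor under $\H^0(\Lambda\otimes U)$, on which the phase is affine. By Serre duality its linear part is the second class. So $t$ contributes zero to the left side unless both classes vanish. The same holds on the right side, with the roles of the classes exchanged.

If both classes vanish, the phases are constant on the two torsors. They are equal, because
$$
\Tr\<\xi t,u_1\>=\Tr\<y_1-y_2,u_1\>=-\Tr\<y_2,u_1\>=-\Tr\<y_2,u_1-u_2\>=-\Tr\<y_2,\eta(t)\> .
$$
The torsors have $q^{h^0(\Lambda\otimes U)}$ and $q^{h^1(\Lambda\otimes U)}$ elements, respectively.
\end{proof}

\head{4. Dimension estimates}

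\noindent 4.1 The counts below rest on the following standard fact.

\begin{Lm}\label{Lm_quot}
Let $F_\tau$, $\tau\in T$, be a family of vector bundles on $X$ of rank $j<n$ and constant degree. Consider the stack classifying $\tau\in T$, $U\in\Bun_n^d$ and a generically surjective map $U\to F_\tau$. It is smooth over $T$, and its nonempty fibres are irreducible of dimension
$$
n^2\gamma+\chi(U^*\otimes F_\tau)=n^2\gamma+n\deg F_\tau-jd-nj\gamma .
$$
\end{Lm}
\begin{proof}
By dualizing, we identify it with an open substack of the stack of extensions $0\to F_\tau^*\to U^*\to C\to0$, where $C$ is a coherent sheaf of rank $n-j$ and given degree. The stack of such $C$ is smooth and connected of dimension $-\chi(C,C)$ (\cite{Hof}, Appendix). For given $(\tau,C)$ the extensions form a vector bundle stack of dimension $-\chi(C,F_\tau^*)$. The sum is $-\chi(C,U^*)=n^2\gamma+\chi(U^*\otimes F_\tau)$.
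\end{proof}

\para{4.2} Let $\cS$ be the stack classifying $U\in\Bun_n^d$, $M\in\cB$ and a map $\sigma:U\to M$. It maps to $\cZ_P^d$ by $v=\wedge^2\sigma$. We divide it into four locally closed parts:
$$
\begin{array}{ll}
\cS_0:\ \sigma\mbox{ is surjective},\quad&\cS_1:\ \sigma\mbox{ has generic rank 2 and is not surjective},\\
\cS_2:\ \sigma\mbox{ has generic rank 1},\quad&\cS_3:\ \sigma=0 .
\end{array}
$$
Put $\cS_i^{[2]}=\cS_i\times_{\cY_P}\cS_i$ and $b=(n^2+3)\gamma-2d$.

\begin{Pp}\label{Pp_small}
Assume $2d+3|\gamma|<0$.\\
1) The stack $\cZ_P^d$ is irreducible and is not contained in the zero section. The stack $\cS_0^{[2]}$ is irreducible of dimension $b$, and its image is dense in $\cZ_P^d$.\\
2) One has $\dim\cS_i^{[2]}<b$ for $i=1,3$, and also for $i=2$ if $g\ne1$.\\
3) If $g=1$, then $\cS_2^{[2]}$ has dimension $b$ and exactly one irreducible component of this dimension. The image of this component is dense in the zero section of $\cY_P^d$.
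\end{Pp}
\begin{proof}
\Step{1} The stack $\cS_3^{[2]}=\Bun_n^d\times\cB\times\cB$ has dimension $b+2d+3\gamma<b$.

\Step{2} A point of $\cZ_P^d$ with $v\neq0$ is the same as an effective divisor $D$, a rank two bundle $M'$ with $\det M'\cong\Omega(-D)$, and a surjection $U\to M'$. Here $D$ is the divisor of zeros of $v$, and $M'$ is the quotient of $U$ by the radical of $v$. Let $j=\deg D$. By Lemma~\ref{Lm_quot}, these data form a stack of dimension
$$
(j+3\gamma)+(n^2\gamma-2d-nj)=b-(n-1)j .
$$
The pairs $(M,\sigma)$ with $M\in\Bun_G$ and $\wedge^2\sigma=v$ are the upper modifications $M'\subset M$ with divisor $D$. These exist, and they form a variety of dimension at most $j$, since each is reached by $j$ elementary modifications and each step is a choice of a point in $\PP^1$. On $\cS_1$ we have $j\ge1$. Hence $\dim\cS_1\le b-(n-2)$ and $\dim\cS_1^{[2]}\le b-(n-3)<b$.

\Step{3} Consider a point $(U,M_1,\sigma_1,M_2,\sigma_2)$ of $\cS_2^{[2]}$. Let $N_i\subset M_i$ be the line subbundle generated by the image of $\sigma_i$, and let $m_i=\deg N_i$. The condition $M_i\in\cB$ gives
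\begin{equation}\label{mi}
m_i\le\gamma/2,\qquad\mbox{and hence}\qquad m_i\le\gamma .
\end{equation}
(For $g=0$ both inequalities say $m_i\le-1$.) For given $N_i$, the extensions $M_i$ of $\Omega N_i^{-1}$ by $N_i$ form an irreducible stack of dimension $-\chi(\Omega^{-1}N_i^2)=3\gamma-2m_i$. There are two cases, and in each we fix all the degrees involved. Over a finite type open part of $\Bun_n^d$ only finitely many degrees occur.

\smallskip
{\it (a) The maps $\sigma_1,\sigma_2$ have the same kernel.} Then they factor through a common surjection $U\to N$ onto a line bundle of some degree $m$. Moreover $N_i=N(D_i)$ with $D_i$ effective of degree $m_i-m$. Counting in turn $N$, the surjection, and the pairs $(D_i,M_i)$, we bound the dimension by
$$
\gamma+(n^2\gamma+nm-d-n\gamma)+\sum_{i=1,2}\big((m_i-m)+(3\gamma-2m_i)\big)\;\le\;b+d+(n-4)(m-\gamma).
$$
This is less than $b$, because $d<0$, $n\ge4$ and $m\le m_i\le\gamma$.

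\smallskip
{\it (b) The kernels differ.} Then $U\to N_1\oplus N_2$ is generically surjective. By Lemma~\ref{Lm_quot}, this locus is empty or irreducible of dimension
$$
\sum_{i=1,2}(4\gamma-2m_i)+n^2\gamma+n(m_1+m_2)-2d-2n\gamma\;=\;b+\gamma-(n-2)(2\gamma-m_1-m_2).
$$
By (\ref{mi}), this is at most $b-(n-3)\gamma$ for $g\ge2$, and at most $b-1$ for $g=0$. For $g=1$ it equals $b+(n-2)(m_1+m_2)$, which is less than $b$ unless $m_1=m_2=0$.

\smallskip
This proves 2). For $g=1$ it shows that $\dim\cS_2^{[2]}\le b$, with at most one component of dimension $b$. When $g=1$, the pairs $N\subset M$ with $N$ a line subbundle of degree $0$ form a stack of dimension $0$, and every such $M$ lies in $\cB$. Also $\dim\Hom(U,N)\ge-d>0$. So every fibre of $\cS_2^{[2]}\to\Bun_n^d$ has dimension at least $-2d=b$. As $\dim\Bun_n^d=0$, part 3) follows.

\Step{4} Since $\dim\Hom(U,M)\ge-2d$, every fibre of $\cS\to\Bun_n^d$ has dimension at least $3\gamma-2d$, which is positive. If $\cS_0\cup\cS_1$ did not dominate $\Bun_n^d$, then for $i=2$ or $i=3$ we would have
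$$
\dim\cS_i^{[2]}\ge n^2\gamma+2(3\gamma-2d)>b,
$$
contrary to Steps 1 and 3. So the locus $v\ne0$ of $\cZ_P^d$ dominates $\Bun_n^d$. Being stable under scaling, it is dense in $\cZ_P^d$.

By Step 2, this locus is the image of the stack $\tilde\cS$ of triples $(U,M,\sigma)$ with $M\in\Bun_G$ and $\sigma$ generically surjective. By Lemma~\ref{Lm_quot}, $\tilde\cS$ is irreducible of dimension $b$. Hence $\cZ_P^d$ is irreducible. The union $\cS_0\cup\cS_1$ is open and nonempty in $\tilde\cS$, and $\dim\cS_1<b$, so $\cS_0$ is dense in $\tilde\cS$. Finally, for surjective $\sigma$ the pair $(M,\sigma)$ is determined by $v$ up to a unique isomorphism. So the diagonal $\cS_0\to\cS_0^{[2]}$ is an equivalence on geometric points. This proves 1).
\end{proof}

\begin{Cor}\label{Cor_degrees}
An integer $d$ lies in $Z(e,P)$ if and only if $d<0$ and ${}^e\Bun_n^d$ is nonempty. In this case $2d+3|\gamma|<0$. Every sufficiently negative integer lies in $Z(e,P)$.
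\end{Cor}
\begin{proof}
For $U\in{}^e\Bun_n^d$, both $\wedge^2U$ and $\Omega\otimes\wedge^2U$ have Euler characteristic $\le0$. This says that $d\le-n|\gamma|/2$, so $d\le-2|\gamma|$. If $d=0$, then $\gamma=0$ and $\rho=0$, so $d\notin Z(e,P)$. If $d<0$, then $2d+3|\gamma|\le d/2<0$. By Proposition~\ref{Pp_small}, the nonempty open substacks $\{v\neq 0\}$ and ${}^e\cZ_P^d$ of $\cZ_P^d$ then meet. For the last assertion take $U$ to be a sum of line bundles of very negative degrees.
\end{proof}

\head{5. The perverse sheaf $\cK_H$}

\noindent 5.1 Choose a smooth finitely generated $\Fp$-subalgebra $R\subset k$ over which the smooth projective curve $X$ and the line bundle $\Lambda$ are defined, and put $S=\Spec R$. In Sections~5.1 and 5.2 all our stacks are formed relative to $S$ and are regarded as stacks over $\Fp$. In particular, $\dim\Bun_H$ in (\ref{defA}) now includes $\dim S$. The complex $A$ is mixed, and we define $\kappa$ by (\ref{defkappa}).

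Let $d\in Z(e,P)$. Let $\cW={}^e\cS\times_\cB B$ be the stack of triples $(U,\ \xi\in B,\ \sigma:U\to M_\xi)$ with $U\in{}^e\Bun_n^d$. Let $\cW_i\subset\cW$ be the preimage of $\cS_i$. The map
$$
\pi:\cW\to{}^e\cY_P^d,\qquad(U,\xi,\sigma)\mapsto(U,\wedge^2\sigma)
$$
is representable and of finite type. Let $Z^d$ be the closure of $\pi(\cW_0)$. By Proposition~\ref{Pp_small}, its fibre over $k$ is the stack ${}^e\cZ_P^d$ of Section~2.2.

\begin{Pp}\label{Pp_class}
For $d\in Z(e,P)$ the stack $Z^d$ is irreducible, and over ${}^e\Bun_P^d$ one has
$$
\nu_P^\dagger\kappa=[\Four_\psi\IC(Z^d)].
$$
\end{Pp}
\begin{proof}
Put $w=b+2r+\dim S$. Sum the identity of Proposition~\ref{Pp_Poisson} over $\xi\in B(\Fq)$, for each $\Fq$-point of ${}^e\Bun_P^d$. Since trace functions determine classes, we get
$$
[\nu_P^*A\{-c\}]=[\Four_\psi(\pi_!\Qlb)\{-\rho-2\chi(\Lambda\otimes U)\}].
$$
Here $\chi(\Lambda\otimes U)=d+n(l-\gamma)$. By (\ref{rho}) and (\ref{defA}),
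$$
c+\dimrel(\nu_P)-\rho-2\chi(\Lambda\otimes U)=w .
$$
Therefore
\begin{equation}\label{classes}
\nu_P^\dagger[A]=\Four_\psi[\pi_!\Qlb\{w\}].
\end{equation}

By Lemma~\ref{Lm_B}, the map $\cW_i\times_{\cY_P}\cW_i\to{}^e\cS_i^{[2]}$ is smooth and surjective, with irreducible fibres of dimension $2r$. By Corollary~\ref{Cor_degrees}, Proposition~\ref{Pp_small} applies over every geometric point of $S$. The components of dimension $b$ described there dominate $\Bun_n^d$, so over $k$ they meet the preimage of ${}^e\Bun_n^d$. It follows that
$$
\dim\cW_i\times_{\cY_P}\cW_i\le w,
$$
with equality exactly for $i=0$ and, if $g=1$, for $i=2$. In each of these cases there is a single component of dimension $w$. Its image is dense in $Z^d$ for $i=0$, so that $Z^d$ is irreducible. For $i=2$ its image is dense in the zero section $O$.

Apply Lemma~\ref{Lm_weights} of Appendix~A to each $\cW_i$ and add the results:
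$$
[\pi_!\Qlb\{w\}]_0=\begin{cases}[\IC(Z^d)]&\mbox{if } g\ne1,\\ [\IC(Z^d)]+[\IC(O)]&\mbox{if } g=1.\end{cases}
$$
Both $\nu_P^\dagger$ and $\Four_\psi$ commute with taking the weight zero part, and $\Four_\psi\IC(O)=\nu_P^\dagger\IC(\Bun_H)$. So the assertion follows from (\ref{classes}).
\end{proof}

\para{5.2} We now show that the restriction of $\kappa$ to $\Bun_H^\theta$ is the class of an irreducible perverse sheaf. It is nonzero by Proposition~\ref{Pp_class}.

Let $F$ be an irreducible perverse sheaf on $\Bun_H^\theta$ that occurs in $\kappa$ with coefficient $a\ne0$. For sufficiently negative $d$ of parity $\theta$, Corollary~\ref{Cor_separation} of Appendix~B gives an irreducible perverse sheaf $F^{(d)}$ that occurs once in $\nu_P^\dagger F$ and in the pull-back of no other irreducible perverse sheaf. Its coefficient in $\nu_P^\dagger\kappa$ is therefore $a$. By Proposition~\ref{Pp_class}, $a=1$ and $F^{(d)}\cong\Four_\psi\IC(Z^d)$. The latter holds for all sufficiently negative $d$ of parity $\theta$, so there is only one such $F$.

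Thus $\kappa=[\cK]$ for a perverse sheaf $\cK$ which is irreducible on each $\Bun_H^\theta$. Now let $d\in Z(e,P)$ be arbitrary. The perverse sheaf $\nu_P^\dagger\cK$ has the same class as the irreducible perverse sheaf $\Four_\psi\IC(Z^d)$. Hence
\begin{equation}\label{overS}
\nu_P^\dagger\cK\cong\Four_\psi\IC(Z^d)\qquad\mbox{over }{}^e\Bun_P^d .
\end{equation}

\para{5.3} {\it Proof of Theorems~\ref{Th1} and \ref{Th2}.} The map $\Spec k\to S$ is a geometric generic point. So pull-back along it, followed by $\{-\dim S\}$, preserves perversity and intermediate extensions. It also commutes with $\nu_P^\dagger$ and $\Four_\psi$. Let $\cK_H$ be the image of $\cK$ under this functor. Then (\ref{overS}) becomes the isomorphism of Theorem~\ref{Th1}.

In particular, $\cK_H$ is nonzero on each $\Bun_H^\theta$. Suppose that it has there a nonzero perverse subsheaf with nonzero quotient. By Proposition~\ref{Pp_fibres} of Appendix~B, both have nonzero pull-back to ${}^e\Bun_P^d$ when $d$ is sufficiently negative of parity $\theta$. This contradicts the irreducibility of $K_{P,\psi}^d$, and Theorem~\ref{Th1} is proved.

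Finally, apply Corollary~\ref{Cor_separation} over $k$ to the restriction of $\cK_H$ to $\Bun_H^\theta$. The sheaf it provides can only be $K^d_{P,\psi}$. This is Theorem~\ref{Th2}. \qed

\head{Appendix A. Weights in the Grothendieck group}

\noindent A.1 For a scheme $Y$ of finite type over $\Fp$, let $K_0(Y)$ be the Grothendieck group of bounded mixed complexes. It is free on the irreducible mixed perverse sheaves. These are pure (\cite{BBD}, 5.3.4), so $K_0(Y)$ is graded by weight. We write $\alpha_0$ for the weight zero part of a class $\alpha$, and use the following facts.

\begin{itemize}
\item[(i)] The functors $f_!$ and $f^*$ preserve complexes of weights $\le i$, and $\IC(Z)$ is pure of weight $0$ (\cite{BBD}, 5.1.14, 5.3.2).
\item[(ii)] If a complex has weights $\le i$ and lies in perverse degrees $\le a$, then its class has weights $\le i+a$ (\cite{BBD}, 5.3.1, 5.4.1).
\item[(iii)] The functor $f^*\{\dimrel(f)\}$ for smooth $f$, and the functor $\Four_\psi$, send pure perverse sheaves to pure perverse sheaves of the same weight (\cite{BBD}, 4.2.4, 5.1.14; \cite{KL}, Section~2).
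\item[(iv)] A class is determined by its Frobenius traces at the points of $Y$ over all finite extensions of $\Fp$ (\cite{La}, Th\'eor\`eme~1.1.2).
\end{itemize}

We apply these facts to the stacks $\Bun_H$, ${}^e\Bun_P^d$ and ${}^e\cY_P^d$. Each of their finite type open substacks is the quotient of a scheme by some $\GL_N$. The shifted pull-back to that scheme sends distinct irreducible perverse sheaves to distinct irreducible ones (\cite{BBD}, 4.2.5, 4.2.6), so the facts carry over. A class on the whole stack is a compatible system of classes on these open substacks. Equivalently, it is a locally finite integral combination of irreducible mixed perverse sheaves.

\para{A.2} In the following lemma $Y$ is a scheme or one of the stacks above.

\begin{Lm}\label{Lm_weights}
Let $f:W\to Y$ be representable, separated and of finite type, with $\dim W\times_YW\le w$. Then $\alpha=[f_!\Qlb\{w\}]$ has weights $\le0$. If the inequality is strict, then $\alpha_0=0$. If $W\times_YW$ has exactly one irreducible component of dimension $w$, and $Z$ is the closure of its image in $Y$, then $\alpha_0=[\IC(Z)]$.
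\end{Lm}
\begin{proof}
By A.1 we may assume that $Y$ is a scheme. Stratify it by smooth irreducible subschemes $j_T:T\hookrightarrow Y$ on which all the sheaves $R^if_!\Qlb$ are lisse. Over a stratum meeting the image of $f$, the fibres have constant dimension $\delta_T$, and $\dim T+2\delta_T\le w$. We have
$$
\alpha=\sum_T\sum_{i\le2\delta_T}(-1)^i\,\big[j_{T!}(R^if_!\Qlb|_T)\{w\}\big].
$$
By (i) and (ii), the term $(T,i)$ has weights $\le i+\dim T-w\le0$. It can contribute to $\alpha_0$ only if $i=2\delta_T$ and $\dim T+2\delta_T=w$. This proves the first two assertions.

For a stratum with $\dim T+2\delta_T=w$, let $I_T$ be the set of $\delta_T$-dimensional components of the geometric generic fibre of $f$ over $T$. The $w$-dimensional components of $W\times_YW$ correspond to the Galois orbits on the sets $I_T\times I_T$. Suppose there is just one. Then there is a single such $T$, and it is dense in $Z$. Since the diagonal of $I_T\times I_T$ is Galois stable, $I_T$ has one element. So $R^{2\delta_T}f_!\Qlb|_T=\Qlb(-\delta_T)$, and the corresponding term is $[j_{T!}\Qlb\{\dim T\}]$.

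This term differs from $[\IC(Z)]$ by the class of the restriction of $\IC(Z)$ to $Z-T$. That restriction has weights $\le0$ and lies in perverse degrees $\le-1$. By (ii), its class has negative weights.
\end{proof}

\head{Appendix B. The fibres of $\nu_P$}

\noindent B.1 We begin with isotropic line subbundles. In this paragraph the ground field is any algebraically closed field of characteristic $p$, and $n=3$ is allowed.

\begin{Lm}\label{Lm_cone}
Let $V$ be an orthogonal bundle of rank $2n\ge6$. For every line bundle $\Lambda$ of sufficiently large degree $l$, the cone
$$
C_\Lambda=\{s\in\H^0(\Lambda\otimes V)\mid Q(s)=0\}
$$
is irreducible, and its generic point is a nowhere vanishing section.
\end{Lm}
\begin{proof}
Choose $m_1$ such that $\H^1(N\otimes V)=0$ for all line bundles $N$ of degree $\ge m_1$. For large $l$ we have $h:=h^0(\Lambda\otimes V)=2n(l-\gamma)$. We use $E$, $M_\xi$ and $E_m$ as in Sections~2.3 and 3.1.

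Let $\rk(\xi)$ be the rank of the quadratic form $s\mapsto\<\xi,Q(s)\>$. By Serre duality, its radical is the kernel of the connecting map $\H^0(\Lambda\otimes V)\to\H^1(\Omega\Lambda^{-1}\otimes V)$. Hence $\rk(\xi)\ge h-h^0(M_\xi\otimes V)$. We claim that $E-\{0\}$ is a finite union of disjoint locally closed sets $T$ on which $\rk(\xi)>2\dim T$.

First let $T=E_m-E_{m+1}$ with $m_1\le m<l$. For $\xi\in T$, the bundle $M_\xi$ is an extension of $\Omega N^{-1}$ by a line bundle $N$ of degree $m$. We have $\H^0(\Omega N^{-1}\otimes V)=\H^1(N\otimes V)^*=0$, so $h^0(M_\xi\otimes V)=2n(m-\gamma)$. By Lemma~\ref{Lm_secant},
$$
\rk(\xi)\ge2n(l-m)>4(l-m)\ge2\dim T .
$$

Next let $T=E-E_{m_1}$. Choose $x\in X$ and $a\ge0$, independently of $\Lambda$, so that $V(-ax)$ has a filtration by subbundles whose successive quotients are line bundles of degree $\le-m_1$. For $\xi\in T$ we have $\H^0(M_\xi\otimes V(-ax))=0$, so $h^0(M_\xi\otimes V)\le4na$. Thus $\rk(\xi)\ge2n(l-\gamma)-4na$, which exceeds $2\dim E=4l-2\gamma$ for large $l$. The claim is proved.

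Now compute the cohomology with compact support of the pull-back of $\cL_\psi$ under $\<\xi,Q(s)\>:E\times\H^0(\Lambda\otimes V)\to\A^1$ in two ways. Integrating first over $\xi$ gives $\H_c^{*-2\dim E}(C_\Lambda,\Qlb)$, up to a twist. Integrating first over $s$ gives a quadratic Gauss sum, that is, a one-dimensional stalk in degree $2h-\rk(\xi)$. By the claim, $E-\{0\}$ contributes only in degrees $<2h$, while $\xi=0$ contributes one dimension in degree $2h$.

So $\H^i_c(C_\Lambda,\Qlb)$ vanishes for $i>2(h-\dim E)$ and has dimension at most one for $i=2(h-\dim E)$. On the other hand, $C_\Lambda$ is defined by $\dim E$ equations, so all its components have dimension $\ge h-\dim E$. Hence it is irreducible of dimension $h-\dim E=(2n-2)l-(2n-1)\gamma$.

The sections in $C_\Lambda$ that vanish at a given point $x$ form $C_{\Lambda(-x)}$, which has codimension $2n-2$. So those vanishing somewhere have codimension at least $2n-3>0$.
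\end{proof}

\para{B.2} We return to $n\ge4$. Let $k_1$ be any field of characteristic $p$, and let $X$ be a geometrically connected smooth projective curve over $k_1$.

\begin{Pp}\label{Pp_fibres}
Let $V\in\Bun_H^\theta(k_1)$. For every sufficiently negative $d$ of parity $\theta$, the fibre of ${}^e\Bun_P^d\to\Bun_H$ over $V$ is nonempty and has a geometrically irreducible connected component.
\end{Pp}
\begin{proof}
Recall that an extension $k_2/k_1$ is primary if $\Spec k_2$ is geometrically irreducible over $k_1$. This property is transitive, and it holds for the residue field at the generic point of a geometrically irreducible $k_1$-scheme. A connected $k_1$-scheme with a point over a primary extension is geometrically connected (\cite{EGA}, 4.5.13). Our fibre is smooth, so it suffices to find a point of it over a primary extension.

Take a line bundle $\Lambda$ of large degree $l>g$. By Lemma~\ref{Lm_cone}, the generic point of $C_\Lambda$ gives an isotropic subbundle $\Lambda^{-1}\subset V$ over a primary extension. Repeat this with $(\Lambda^{-1})^\perp/\Lambda^{-1}$ in place of $V$, until the rank drops to $4$. Over a primary extension $k_2$ we obtain an isotropic subbundle $U'\subset V$ of rank $n-2$, which is a successive extension of line bundles of degree $<-g$. In particular $\H^0(\wedge^2U')=\H^0(\Omega\otimes\wedge^2U')=0$.

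Let $T_d$ be the $k_2$-scheme of $P$-structures $U\subset V$ of degree $d$ that contain $U'$. We describe it over $\bar k_2$. There the Brauer group of $X$ vanishes, so the $\SO_4$-bundle $U'^\perp/U'$ is a tensor product $\cE\otimes\cF$ of two rank two bundles. For a suitable order of the factors, the $P$-structures containing $U'$ are given by $U/U'=N\otimes\cF$, where $N\subset\cE$ is any line subbundle. Then
$$
d=\deg U'+\deg\cF+2\deg N .
$$
The line subbundles of $\cE$ of a fixed sufficiently negative degree form a nonempty open subset of a projective bundle over a component of the Picard scheme. So $T_d$ is nonempty and geometrically irreducible for all sufficiently negative $d$ of one parity, which must be $\theta$.

Finally, $\wedge^2U$ has a filtration with quotients $\wedge^2U'$, $\ U'\otimes N\otimes\cF$ and $N^2\otimes\det\cF$. When $\deg N$ is sufficiently negative, none of these has a nonzero section, even after twisting by $\Omega$. So $T_d$ maps to ${}^e\Bun_P^d$, and its generic point is the point we need.
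\end{proof}

\begin{Cor}\label{Cor_separation}
Work either over $k$ or over the scheme $S$ of Section~5.1. Let $F$ be an irreducible perverse sheaf on $\Bun_H^\theta$. For every sufficiently negative $d$ of parity $\theta$, there is an irreducible perverse sheaf $F^{(d)}$ on ${}^e\Bun_P^d$ with the following properties. It has multiplicity one in $\nu_P^\dagger F$, and it is not a subquotient of $\nu_P^\dagger F'$ for any irreducible $F'\not\cong F$.
\end{Cor}
\begin{proof}
As in A.1, pass to a scheme which is a $\GL_N$-torsor over an open substack meeting the support of $F$. Then $\nu_P$ becomes a smooth map $\nu$ of schemes of finite type, and $F=\IC(T,\cE)$ for an irreducible lisse sheaf $\cE$ on a smooth irreducible subscheme $T$. Up to a twist, $\nu_P^\dagger F$ is the direct sum of the sheaves $\IC(T',\nu^*\cE)$, where $T'$ runs over the connected components of $\nu^{-1}(T)$.

Each $T'$ dominates $T$, and the map between the absolute Galois groups of their function fields has open image. So $\nu^*\cE$ is semisimple on $T'$. It follows that every irreducible subquotient of $\nu_P^\dagger F$ has for its support the closure of some $T'$. The same applies to any other irreducible perverse sheaf $F'$.

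Apply Proposition~\ref{Pp_fibres} to the generic point of $T$. For sufficiently negative $d$ of parity $\theta$, it gives a component $T'$ whose generic fibre over $T$ is geometrically irreducible. For this $T'$ the map of Galois groups is surjective. So the corresponding summand $F^{(d)}$ is irreducible, and it has multiplicity one.

Suppose that $F^{(d)}$ occurs in $\nu_P^\dagger F'$. Then $F'$ has the same support as $F$, namely the closure of $\nu(T')$. By the surjectivity, the generic local system of $F'$ remains irreducible at the generic point of $T'$. So it is isomorphic to $\nu^*\cE$ there, and hence to $\cE$ at the generic point of $T$. Thus $F'\cong F$.
\end{proof}

\end{document}
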